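# Cutoff and limit profiles for the Macdonald chain on partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis and Ram diagonalized a two-parameter Markov chain on the partitions of $k$ by Macdonald polynomials. They conjectured that, for fixed $q,t>1$, the chain started at $(1^k)$ has a cutoff at $\log_q k$. We prove this conjecture as one case of a formula for the worst-case total variation distance. The error in the formula tends to zero uniformly in the number of steps and in all $q,t>1$, so the parameters may depend on $k$ in any way. The limit profile passes from Poisson to Gaussian and back to Poisson as the parameters vary. For $q$ bounded away from $1$ we also find the distance from every starting state at every time. The main tool is a bound for all eigenfunctions at all partitions.

*Keywords:* Macdonald polynomials, auxiliary variables, cutoff, limit profile, Ewens measure.

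*AMS subject classifications:* 60J10 primary; 05E05 secondary.

## 1 Introduction

Let $q,t>1$, and write
$$a=1/q,\qquad b=1/t,\qquad \eta_j=\frac{1-b^j}{1-a^j},\qquad \theta=\eta_1 .$$
A partition $\rho$ has $m_j(\rho)$ parts of size $j$ and $N(\rho)$ parts in all. Put $z_\rho=\prod_j j^{m_j}m_j!$ and $\eta_\rho=\prod_i\eta_{\rho_i}$. The Macdonald weight defines a probability on the partitions of $k$:
$$\pi(\rho)=\frac{\eta_\rho}{h_kz_\rho},\qquad h_k=\prod_{i=1}^k\frac{1-ba^{i-1}}{1-a^i}.$$

Diaconis and Ram [3] introduced the following chain $M$, which is reversible for $\pi$. Keep each part of size $j$ independently with probability $a^j$, conditionally on removing at least one part. If the removed parts have total size $n$, replace them by a *refill* $\nu\vdash n$, chosen with probability
$$\frac{\omega(\nu)}{1-b},\qquad\text{where}\quad \omega(\nu)=\frac1{z_\nu}\prod_i(1-b^{\nu_i}).$$
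They found the eigenvalues and eigenfunctions of $M$. For fixed $q,t$ they showed that a bounded number of steps suffices from $(k)$ and that $\log_qk$ steps are needed from $(1^k)$. They conjectured a cutoff at $\log_q k$ [3, Section 5.4].

This paper finds the mixing time and the limit profile over the whole parameter range. Let $\beta$ be the second eigenvalue, let $\sigma^2$ be the variance of $m_1$ under $\pi$, and let $\bar\sigma=\max(1,\sigma)$. The chain mixes after
$$\frac{\log(k/\bar\sigma)+O(1)}{\log(1/\beta)}+O(1)$$
steps, uniformly in $q,t>1$. The regimes are as follows.

| Range of $\theta$ | Order of $k/\bar\sigma$ | Slowest start | Profile |
|---|---|---|---|
| $\theta=O(1)$ | $k$ | $(1^k)$ | Poisson, through $m_1$ |
| $1\ll\theta\ll k$ | $k/\sqrt\theta$ | $(1^k)$ | Gaussian |
| $\theta\asymp k$ | $\sqrt k$ | $(1^k)$ or $(k)$ | Gaussian |
| $k\ll\theta\ll k^2$ | $\sqrt\theta$ | $(k)$ | Gaussian |
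| $\theta\gtrsim k^2$ | $k$ | $(k)$ | Poisson, through $m_2$ |

Section 2 collects background and reviews earlier work. Section 3 states the theorems and proves the eigenfunction bound; Section 3.2 is an overview of the whole argument. Section 4 lets $q,t\to1$ and obtains the profile of Hanlon's walk for every Ewens parameter. Section 5 proves the convergence theorems.

## 2 Background

### 2.1 Macdonald polynomials

Let $\Lambda^k$ be the real symmetric functions of degree $k$. We use Macdonald's inner product with parameters $(a,b)$, namely $\langle p_\rho,p_\nu\rangle=\delta_{\rho\nu}z_\rho/\eta_\rho$. Its norm is $\|\cdot\|$, while $\|\cdot\|_1$ and $\|\cdot\|_2$ are the norms of $L^1(\pi)$ and $L^2(\pi)$. The adjoint of multiplication by $F$ is $F^\perp$. Thus $p_j^\perp=(j/\eta_j)\,\partial/\partial p_j$.

Identify $F\in\Lambda^k$ with the function $F(\rho)=\langle F,p_\rho\rangle$. Then $\|F\|^2=h_k\|F\|_2^2$. For $A\in\Lambda^s$ and $F\in\Lambda^{k-s}$,
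$$(AF)(\rho)=\sum_{S\subset\rho,\ |S|=s}A(S)\,F(\rho\setminus S),\tag{2.1}$$
where $S$ runs over the subsets of the labelled parts of $\rho$ with total size $s$.

Let $P_\lambda,Q_\lambda$ be the dual Macdonald bases [8, Chapter VI]. The element $g_n=Q_{(n)}=\sum_{\rho\vdash n}\eta_\rho p_\rho/z_\rho$ is the constant function $1$. Write $(n,\gamma)$ for the partition with first row $n$ and further rows $\gamma$, and $\gamma'$ for the conjugate of $\gamma$. The norm formula [8, VI (6.19)] gives
$$\|Q_{(n,\gamma)}\|^2=W(n,\gamma)\,\|Q_\gamma\|^2,\qquad W(n,\gamma)=h_{n-\gamma_1}\prod_{j=1}^{\gamma_1}\frac{1-a^{n-j}b^{\gamma_j'+1}}{1-a^{n-j+1}b^{\gamma'_j}}.\tag{2.2}$$

By the Pieri rules [8, VI (6.24)], $g_nQ_\delta$ is a combination of the $Q_\lambda$ for which $\lambda/\delta$ is a horizontal strip of size $n$. If $n\ge\delta_1$, the coefficient of $Q_{(n,\delta)}$ is $1$. The coefficient of $P_{(n+1,\delta)}$ in $p_1P_{(n,\delta)}$ is also $1$.

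Say that $\lambda=(k-r,\gamma)\vdash k$ has *level* $r$. Given $\gamma$, let $U_s$ be the span of the $Q_\delta$ with $\delta\subset\gamma$ and $|\delta|=s$. By the Pieri rule, the map
$$(A_0,\dots,A_r)\longmapsto\sum_sA_sg_{k-s}\tag{2.3}$$
is a unitriangular isomorphism from $\bigoplus_s U_s$ onto the span of the $Q_{(k-|\delta|,\delta)}$ with $\delta\subset\gamma$. For the same reason it is injective on $\bigoplus_{s\le r}\Lambda^s$ when $k\ge2r$. In particular,
$$Q_\lambda=\sum_{s=0}^rA_sg_{k-s},\qquad A_s\in U_s,\quad A_r=Q_\gamma.\tag{2.4}$$
Let $V_r$ be the span of the $Q_\lambda$ of level at most $r$, and let $\Pi_r$ be the orthogonal projection onto it. By (2.1) and (2.4), the elements of $V_r$ are polynomials in $m_1,\dots,m_r$.

### 2.2 Markov chains

Write $X_\ell$ for the state after $\ell$ steps, and put
$$d_\rho(\ell)=\|M^\ell(\rho,\cdot)-\pi\|_{\rm TV},\qquad d(\ell)=\max_\rho d_\rho(\ell).$$
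Both are nonincreasing in $\ell$. If $\bar f_\lambda$ are orthonormal eigenfunctions with eigenvalues $\beta_\lambda$, then $d_\rho(\ell)=\frac12\|\varphi-1\|_1$, where
$$\varphi=M^\ell(\rho,\cdot)/\pi=\sum_\lambda\beta_\lambda^\ell\,\bar f_\lambda(\rho)\,\bar f_\lambda.\tag{2.5}$$

Diaconis and Shahshahani [4] used such an expansion to prove cutoff for random transpositions. Teyssier [10] found the limit profile of that walk by bounding the tail of the expansion and evaluating its first terms in $L^1$. Nestoridi and Olesker-Taylor [9] extended his method to reversible chains, and we follow the same plan. See [11] for other conjugacy invariant walks.

The closest earlier work with a nonuniform target, apart from [3], concerns the Metropolis chain for the Ewens measure. It was diagonalized by Hanlon [5] and studied by Diaconis and Hanlon [2]. Jiang [6] proved that it has a cutoff from the identity for each fixed Ewens parameter. We know of no earlier proof of the conjecture in [3].

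### 2.3 The auxiliary variables chain

By [3, Theorem 3.1] and the invariance of $P_\lambda$ under $(q,t)\mapsto(1/q,1/t)$ [8, VI (4.14)], the functions $\bar f_\lambda=Q_\lambda/\|Q_\lambda\|_2$ are eigenfunctions of $M$. The eigenvalues are given by
$$(1-a^k)\beta_\lambda=\sum_i(a^{k-\lambda_i}-a^k)b^{i-1}=(1-a)\sum_{(i,j)\in\lambda}a^{k-j}b^{i-1}.\tag{2.6}$$
They are positive and increase in the dominance order [3, Lemma 5.4]. Put $\beta_r=\beta_{(k-r,r)}$ for $r\le k/2$, and $\beta=\beta_1$.

Let $R_n=\sum_{\nu\vdash n}\omega(\nu)p_\nu$, so that $R_n(\nu)=\prod_i(1-a^{\nu_i})$. Define $\Theta_j=a^sR_j^\perp:\Lambda^{s+j}\to\Lambda^s$. Write $M_k$ for the chain on partitions of $k$. By (2.1), its definition reads
$$B_k:=(1-a^k)M_k=\frac1{1-b}\sum_{j\ge1}R_j\Theta_j\quad\text{on }\Lambda^k,\tag{2.7}$$
with $B_0=0$.

The generating functions of $g_n$ and $R_n$ are $\exp\sum\eta_jp_jx^j/j$ and $\exp\sum(1-b^j)p_jx^j/j$. Hence $\sum_j\Theta_jw^j$ is the ring homomorphism $p_i\mapsto a^ip_i+(1-a^i)w^i$, and
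$$g_n=\sum_{j=0}^na^{n-j}g_{n-j}R_j,\qquad \Theta_jg_n=(1-b)a^{n-j}g_{n-j}\quad(1\le j\le n).\tag{2.8}$$
Since $\sum_{\nu\vdash n}\omega(\nu)=1-b$ for $n\ge1$, the expected number of copies of a partition $S$ in a refill of size $n$ is
$$\omega(S)\ \text{ if }|S|<n,\qquad \omega(S)/(1-b)\ \text{ if }|S|=n,\qquad 0\ \text{ if }|S|>n.\tag{2.9}$$

### 2.4 The measure $\pi$

We often use the elementary inequalities
$$na^{n-1}(1-a)\le1-a^n\le n(1-a),\qquad \frac{y}{y'}(1-va^{y'})\le1-va^y\le1-va^{y'},\tag{2.10}$$
for $0\le v\le1$ and $0\le y\le y'$. The second follows from concavity. Put $\zeta_n=h_{n-1}/h_n$. Then
$$\max(1-1/n,\ \theta/n)\le1/\zeta_n\le1+\theta/n,\qquad \theta/j\le\eta_j\le j\theta.\tag{2.11}$$
The factorial moments under $\pi$ are
$$\mathbb E_\pi\prod_j(m_j)_{s_j}=\frac{h_{k-s}}{h_k}\prod_j(\eta_j/j)^{s_j},\qquad s=\sum_j js_j\le k.\tag{2.12}$$
Let $\mu=\mathbb E_\pi m_1$. By (2.4), $Q_{(k-1,1)}=m_1-\mu$. So (2.2), (2.6) and (2.12) give
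$$\mu=\theta\zeta_k,\qquad\sigma^2=\theta\zeta_k\zeta_{k-1}\frac{1-a^{k-2}b^2}{1-a^{k-1}b}\asymp\frac{\theta}{(1+\theta/k)^2},\qquad1-\beta=\frac{1-a}{\zeta_k}.\tag{2.13}$$
The implied constants are absolute for $k\ge3$. In particular $\sigma^2=O(k)$.

## 3 Main results

### 3.1 Statement of main results

Let ${\rm Po}$ and ${\rm Bin}$ denote the Poisson and binomial laws. Put $\kappa=1$ if $\theta\le k$ and $\kappa=2$ otherwise, and define
$$\Psi(x)=\left\|{\rm Po}\Big(\frac{\sigma^2}{\kappa^2}+\frac x\kappa\Big)-{\rm Po}\Big(\frac{\sigma^2}{\kappa^2}\Big)\right\|_{\rm TV}.$$
This function is increasing, is $O(x/\bar\sigma)$, and tends to $1$ as $x/\bar\sigma\to\infty$. If $\sigma\to\infty$, then $\Psi(\xi\sigma)\to\|\mathcal N(\xi,1)-\mathcal N(0,1)\|_{\rm TV}$ for either value of $\kappa$.

**Theorem 3.1.**

1. *As $k\to\infty$,*
$$\sup_{q,t>1}\ \sup_{\ell\ge0}\ \Big|d(\ell)-\Psi\big(\max(\mu,k-\mu)\,\beta^\ell\big)\Big|\longrightarrow0 .$$
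*The same holds with $d$ replaced by $d_{(1^k)}$ when $\mu\le k/2$, and by $d_{(k)}$ when $\mu>k/2$.*

2. *Fix $x_0>0$. Uniformly over $q,t>1$, $\rho\vdash k$, and $\ell$ with $k\beta^\ell\le x_0\bar\sigma$,*
$$d_\rho(\ell)=\Psi\big(|m_1(\rho)-\mu|\,\beta^\ell\big)+o(1).$$

Since $k/\bar\sigma\gtrsim\sqrt k$, there is a cutoff along every sequence $(q_k,t_k)$ for which the mixing time tends to infinity.

**Example 1.** Fix $q,t>1$ and let $\ell=\log_qk+c$ with $c$ bounded. Then
$$d_{(1^k)}(\ell)=\|{\rm Po}(\theta+q^{-c})-{\rm Po}(\theta)\|_{\rm TV}+o(1),\qquad\theta=\frac{1-t^{-1}}{1-q^{-1}},$$
and no start is asymptotically slower. This proves the conjecture of [3] in total variation. Its chi-square version is proved in the remark after Lemma 5.1.

When $q$ stays away from $1$, every start can be treated on its own time scale.

**Theorem 3.2.** *Fix $q_0>1$. As $k\to\infty$, uniformly over $q\ge q_0$, $t>1$, $\rho\vdash k$ and $\ell\ge1$,*
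$$d_\rho(\ell)=\Big\|\bigotimes_{j\ge1}\Big[{\rm Bin}\big(m_j(\rho),q^{-j\ell}\big)*{\rm Po}\Big(\frac{\eta_j}{j}(1-q^{-j\ell})\Big)\Big]-\bigotimes_{j\ge1}{\rm Po}\Big(\frac{\eta_j}j\Big)\Big\|_{\rm TV}+o(1).$$

**Example 2.** For $\rho=(k)$ and fixed $q,t$, the binomial factors are negligible. This gives the exact limit of the distance that is bounded above in [3, Theorem 5.1]. For $q=4$, $t=2$, $\ell=1$, the coordinate $j=1$ alone gives $e^{-1/2}-e^{-2/3}=0.0931\ldots$. The numerical value reported in [3, Section 2.4.6] is $0.093$.

The third result is an inequality valid for every $k$.

**Theorem 3.3.** *There is an absolute constant $C$ such that, for all $q,t>1$, all $\lambda\vdash k$ of level $r\ge1$, and all $\rho\vdash k$,*
$$|\bar f_\lambda(\rho)|\le\left[C\Big(1+\frac\theta k\Big)\max\Big(1,\frac k{\sqrt{r\theta}}\Big)\right]^r .$$

For $q=t$ the $\bar f_\lambda$ are the irreducible characters of $S_k$. Up to the factor $C^r$, the theorem is then the bound $\dim\lambda\le\binom kr\sqrt{r!}$ used in [4].

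### 3.2 Overview of the argument

The analysis from $(k)$ in [3] rests on a product formula for $\bar f_\lambda((k))$. A general start needs a substitute. We use the expansion (2.4), which inverts the Pieri rule. Exact inversions of a related kind are due to Lassalle and Schlosser [7], but only bounds are needed here. The chain acts triangularly on (2.4), and solving the triangular system gives Theorem 3.3.

That theorem removes the high levels from (2.5). Levels of order $k$ sometimes need one more step, in which a short initial run discards the rare event that very many parts survive.

The low levels are handled by moments when $\theta$ is bounded, and by a Hermite recurrence when $\sigma\to\infty$. The remaining cases, $q\ge q_0$ and $\theta\gtrsim k^2$, are done by coupling.

### 3.3 Proof of Theorem 3.3

Define $D_s:\Lambda^s\to\Lambda^s$ and, for $j\ge1$, $T_j:\Lambda^{s+j}\to\Lambda^s$ by
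$$D_s=a^s-a^k+ba^{k-s}B_s,\qquad T_j=(1-a^{k-s})\Theta_j-a^{k-s}\sum_{l\ge1}R_l\Theta_{j+l}.\tag{3.1}$$

**Proposition 3.4.** *For $A\in\Lambda^s$ and $s\le k$,*
$$B_k(Ag_{k-s})=(D_sA)\,g_{k-s}+\sum_{j=1}^s(T_jA)\,g_{k-s+j}.\tag{3.2}$$
*Moreover $T_jU_{s+j}\subset U_s$ for every $\gamma$.*

*Proof.* Put $n=k-s$. Expand (2.7) using the homomorphism property and (2.8). The terms containing $\Theta_0A$ add up to $a^s(1-a^n)Ag_n$. For $j\ge1$, the coefficient of $\Theta_jA$ is
$$\frac{a^ng_nR_j}{1-b}+\sum_{i=1}^na^{n-i}g_{n-i}R_{i+j}=\frac{b\,a^ng_nR_j}{1-b}+g_{n+j}-\sum_{i=1}^ja^{n+i}g_{n+i}R_{j-i}.$$
Collecting the coefficients of $g_n,g_{n+1},\dots$ gives (3.2).

The image of $\bigoplus U_s$ under (2.3) is spanned by eigenfunctions, so $B_k$ preserves it. For $k\ge2|\gamma|$, injectivity of (2.3) gives $T_jU_{s+j}\subset U_s$. Since $T_j$ is an affine function of $a^k$, the inclusion holds for all $k$. ∎

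**Lemma 3.5.** *If $\lambda=(k-r,\gamma)$, then $\|Q_\lambda\|_2^2\ge(2e^2)^{-r}(1+\theta/k)^{-2r}\|Q_\gamma\|^2$.*

*Proof.* Put $p=r+\gamma_1\le\min(2r,k)$. By (2.2), the ratio $\|Q_\lambda\|_2^2/\|Q_\gamma\|^2$ is $\zeta_k\cdots\zeta_{k-p+1}$ times $\gamma_1$ fractions. By (2.10), each fraction with $j<k-r$ is at least $1/2$.

A fraction with $j=k-r$ occurs only if $p=k$. It is at least $\theta/(1+\theta)$, so its product with $\zeta_1=1/\theta$ is at least $1/(1+\theta)$. In all cases, (2.11) bounds the ratio below by
$$2^{-r}\prod_{n=k-p+1}^k\frac n{n+\theta}\ge2^{-r}(1+\theta/k)^{-p}\,\frac{k(k-1)\cdots(k-p+1)}{k^p}.$$
The last quotient is at least $p!/p^p\ge e^{-p}$. ∎

*Proof of Theorem 3.3.* Write $Q_\lambda$ as in (2.4). By Proposition 3.4, for $s=r-i$ with $1\le i\le r$,
$$\big((1-a^k)\beta_\lambda-D_s\big)A_s=\sum_{j=1}^iT_jA_{s+j}.\tag{3.3}$$
Put $\Gamma=(1-a^r)(1-ba^k)$.

*The left side of (3.3).* The operator $D_s$ is self-adjoint, with eigenvalue $(1-a^k)\beta_{(k-s,\delta)}$ on $Q_\delta\in U_s$. One passes from $\lambda$ to $(k-s,\delta)$ by moving $i$ boxes to the first row. Before the move, each of them contributes at most $ba^{k-\gamma_1}$ to the last sum in (2.6). Hence
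$$(1-a^k)(\beta_{(k-s,\delta)}-\beta_\lambda)\ge(1-a)\sum_{l=1}^ia^{r-l}\big(1-ba^{k-r-\gamma_1+l}\big).$$
Here $k-r-\gamma_1+l\ge\max(0,k-2r)+l\ge kl/(2r)$. By (2.10), the last bracket is at least $(1-ba^k)\,l/(2r)$. Both $l$ and $a^{r-l}$ increase with $l$, so
$$(1-a^k)(\beta_{(k-s,\delta)}-\beta_\lambda)\ge(1-ba^k)\,a^s(1-a^i)\frac i{4r}\ge\frac14\Big(\frac ir\Big)^2a^s\,\Gamma.\tag{3.4}$$

*The second term of $T_j$.* For $A\in U_{s+j}$ and $A'\in U_s$, Cauchy–Schwarz and (2.7) give
$$\Big|\Big\langle A',\sum_{l\ge1}R_l\Theta_{j+l}A\Big\rangle\Big|=\Big|\sum_{l\ge1}a^{s-l}\langle R_l^\perp A',R_{j+l}^\perp A\rangle\Big|\le(1-b)\langle B_sA',A'\rangle^{1/2}\langle B_{s+j}A,A\rangle^{1/2}.$$
Since $\gamma_1\le k-r$, formula (2.6) bounds the eigenvalues of $B_{s'}$ on $U_{s'}$ by $r(1-a)a^{s+r-k}$ for $s\le s'\le r$. So on $U_{s+j}$ the second term of $T_j$ has norm at most
$$(1-b)\,r(1-a)a^r\le(r/i)\,a^s\,\Gamma.\tag{3.5}$$

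*The first term of $T_j$.* Its norm is at most $a^s(1-a^k)\|R_j^\perp\|$, where operator norms are taken on degrees at most $r$. There $\|p_j^\perp\|^2\le r/\eta_j$. Also $(1-b^j)/\sqrt{\eta_j}\le j(1-a)\sqrt\theta$. Therefore, coefficient by coefficient,
$$\sum_{j\ge1}\|R_j^\perp\|w^j\le\exp\Big((1-a)\sqrt{r\theta}\,\frac w{1-w}\Big)-1.\tag{3.6}$$
Choose $w=\min(\frac12,\sqrt{r\theta}/k)$. The exponent is at most $2(1-b)r/k\le2$. Consequently
$$\frac{1-a^k}{1-ba^k}\sum_{j\ge1}\|R_j^\perp\|w^j\le C\,\frac{1-a^k}{1-ba^k}\,\frac{(1-b)r}k\le C(1-a^k)\frac rk\le C(1-a^r).\tag{3.7}$$

*Solving the system.* Let $x_i=w^i\|A_{r-i}\|$. By (3.3)–(3.7), we have $x_i\le C(r/i)^3\max_{i'<i}x_{i'}$ with $C\ge1$. Since $r^r/r!\le e^r$, it follows after enlarging $C$ that
$$\|A_s\|\le C^rw^{s-r}\|Q_\gamma\|,\qquad0\le s\le r.\tag{3.8}$$

Finally, $\rho$ contains at most $\prod_jm_j(\rho)^{m_j(S)}/m_j(S)!$ copies of $S$. Apply Cauchy–Schwarz to (2.1), and use $\eta_j\ge\theta/j$ and $\sum jm_j(\rho)=k$:
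$$|(A_sg_{k-s})(\rho)|^2\le\|A_s\|^2\,[y^s]\exp\sum_j\frac{j\,m_j(\rho)^2y^j}{\eta_j}\le\|A_s\|^2w^{-2s}e^{k^2w^2/\theta}\le e^rw^{-2s}\|A_s\|^2.$$
With (3.8), this gives $|Q_\lambda(\rho)|\le(C/w)^r\|Q_\gamma\|$. Lemma 3.5 completes the proof. ∎

## 4 The Jack limit and Hanlon's walk

Fix $\theta>0$. Multiply a permutation of $k$ letters by each transposition at rate $1$ if it joins two cycles, and at rate $\theta$ if it splits one. Up to a change of time scale, this is the continuous time version of the Metropolis chain of [2, 5, 6]. The cycle type is a Markov chain whose stationary law is the Ewens measure with parameter $\theta$. Let $d^\theta(\tau)$ be its worst-case distance at time $\tau$.

**Corollary 4.1.** *Define $\Psi$ using*
$$\mu=\frac{k\theta}{k-1+\theta},\qquad\sigma^2=\frac{\theta k(k-1)(k-2+2\theta)}{(k-1+\theta)^2(k-2+\theta)}.$$
*Then, uniformly in $\theta>0$ and $\tau\ge0$,*
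$$d^\theta(\tau)=\Psi\big(\max(\mu,k-\mu)\,e^{-(k-1+\theta)\tau}\big)+o(1).$$

*Proof.* Fix $k$ and let $a\to1$ with $1-b=\theta(1-a)$. Up to $O((1-a)^2)$, the chain $M$ has two kinds of moves. It merges given parts $\rho_i,\rho_j$ with probability $(1-a)\rho_i\rho_j/k$. It splits a given part $n$ into $\{j,n-j\}$ with probability $(1-b)n/k$, halved if $2j=n$.

So $k(M-{\rm Id})/(1-a)$ tends to the generator above. By (2.13), $\mu$ and $\sigma^2$ tend to the stated values, and $k(1-\beta)/(1-a)\to k-1+\theta$. The error in Theorem 3.1 does not depend on $q,t,\ell$, so we may pass to the limit with $\ell=\lfloor k\tau/(1-a)\rfloor$. ∎

For fixed $\theta$ and $\tau=(\log k+c)/k$, the limit is $\|{\rm Po}(\theta+e^{-c})-{\rm Po}(\theta)\|_{\rm TV}$. At $\theta=1$ this is Teyssier's profile [10]. In continuous time, the corollary extends Jiang's cutoff theorem [6] by giving the profile, covering the worst starting cycle type, and letting $\theta$ depend on $k$.

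## 5 Rates of convergence

Throughout this section $k$ is large. Constants may depend on fixed quantities such as $x_0$, but not on $k,q,t,\rho$.

### 5.1 Basic lemmas

**Lemma 5.1.** *Let $\lambda$ have level $r\ge1$.*

*(a) For $r\le k/2$, $\log\beta_r=r(1+O(r/k))\log\beta$. For all $r$, $\beta_\lambda\le\beta_{\min(r,\lfloor k/2\rfloor)}\le\beta^{c_0r}$, with an absolute constant $0<c_0\le1/10$.*

*(b) If $r\le k/\log k$, or $\log q\ge(\log k)^2/k$, or $\theta\ge k\log k$, then $\beta_\lambda\le\beta^{r(1-C/\log k)}$.*

*Proof.* Formula (2.6) defines $\beta_r$ for real $r\in[0,k/2]$, with $\beta_0=1$. Differentiating gives
$$G(r):=-\frac{d}{dr}\log\beta_r=\frac{(1-ba^{k-2r})\log q}{1-a^{k-r}+b(a^{k-2r}-a^{k-r})}.$$
By (2.10), the denominator lies between $(1-r/k)(1-a^k)$ and $(1-a^k)/(1-r/k)$. Applying (2.10) to the numerator as well,
$$(1-2r/k)(1-r/k)\le G(r)/G(0)\le(1-r/k)^{-1}.$$
Integration and monotonicity in the dominance order give (a) and the first case of (b).

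In the second case, $\log(1/\beta)\le(1+O(1/k))\log q$. Convexity of $y\mapsto q^y-1$ in (2.6) gives
$$\beta_\lambda\le\frac k{k-r}\,a^r\le\big(ak^{1/(k-1)}\big)^r,$$
which suffices.

In the third case, the same convexity gives $\beta_\lambda\le\sum_ib^{i-1}\lambda_i/k\le1-(1-b)r/k$. On the other hand, $1-\beta\le(1+k/\theta)(1-b)/k$ by (2.11) and (2.13). ∎

*Remark.* Fix $q,t$ and let $\ell=\log_qk+c$ with $c$ bounded. By Theorem 3.3 and Lemma 5.1(b), for large $k$ the chi-square distance from any start is at most $\sum_{r\ge1}(Cq^{-c}/\sqrt r)^{2r}$, with $C=C(q,t)$. This is $O(q^{-2c})$ for large $c$. It matches the lower bound in [3, Section 5.4], so the chi-square cutoff is also at $\log_qk$.

Let $u_s=g_sg_{k-s}$. By (2.1), $u_s(\rho)$ counts the sets of parts of $\rho$ with total size $s$. Put
$$\Xi_J=\exp\big(4(1-b)J+4\theta(1+\log J)\big).$$

**Lemma 5.2.** *Fix $\epsilon>0$. Suppose $k\beta^\ell\le x$ with $1\le x\le k^{1-\epsilon}$, and put $\alpha_i=(Cx)^i/i!+2^{-i}$. For any start and any $0\le I\le J\le k/2$ with $J\ge1$,*
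$$\sum_{s=I}^J\mathbb E\,u_s(X_\ell)\le\sum_{i\ge I}\alpha_i+(\Xi_J-1)\sum_{i\ge0}\alpha_i .$$

*Proof.* Take $A=g_s$ in (3.2) and use (2.8). For $s\le k/2$,
$$Mu_s=\beta_su_s+\sum_{j<s}c_ju_j,\qquad0\le c_j=\frac{(1-b)(a^j-a^{k-j})}{1-a^k}\le(1-b)a^j.$$
Define $y_0=1$ and $(1-a^n)y_n=4(1-b)\sum_{j<n}a^jy_j$. Since $1/(1-a^n)\le1+1/(n(1-a))$,
$$\sum_{n=0}^Jy_n\le\prod_{n=1}^J\Big(1+\frac{4(1-b)}{1-a^n}\Big)\le\Xi_J.$$

Put $i^*=\min(i,\lfloor k/4\rfloor)$. For $i\le s\le k/2$,
$$\beta_{i^*}-\beta_s=(a^{i^*}-a^s)\frac{1-ba^{k-s-i^*}}{1-a^k}\ge\frac{a^i-a^s}4 .$$
So the vector $v_s=y_{s-i}\mathbf 1_{s\ge i}$ satisfies $\beta_sv_s+\sum_{j<s}c_jv_j\le\beta_{i^*}v_s$. The system has nonnegative coefficients, and initially $u_i\le\binom ki$. Hence
$$\mathbb E\,u_s(X_\ell)\le\sum_{i\le s}\binom ki\beta_{i^*}^\ell\,y_{s-i}.$$

For $i\le k/\log k$, Lemma 5.1(b) gives $\binom ki\beta_{i^*}^\ell\le(Cx)^i/i!$. For larger $i$, Lemma 5.1(a) gives $\binom ki\beta_{i^*}^\ell\le(ek^{-c_0\epsilon/3}\log k)^i\le2^{-i}$. Now sum over $s$, separating the terms with $s=i$. ∎

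By (2.11) and (2.13), $1-\beta\le1-a+1/k$. Thus $a\to1$ implies $\beta\to1$.

**Lemma 5.3.** *Suppose that $a\to1$, $\theta=o(k^2)$ and $k\beta^\ell=O(\bar\sigma)$. Suppose also that for each $k$*
$$\theta\ge(\log k)^{-3}\quad\text{or}\quad\log q\ge(\log k)^2/k.\tag{5.1}$$
*Let $J=\lceil J_0(1+1/\theta)\rceil$. Then, uniformly in the start,*
$$\lim_{J_0\to\infty}\ \limsup_{k\to\infty}\ \|\varphi-\Pi_J\varphi\|_1=0.$$

*Proof.* There are at most $2^r$ partitions of level $r$, and $(1+\theta/k)\bar\sigma=O(1+\sqrt\theta)$. Whenever Lemma 5.1(b) applies, Theorem 3.3 bounds the $L^2$ norm of the level $r$ part of (2.5) by
$$\left[C\max\Big(\frac{1+\sqrt\theta}k,\ \sqrt{\frac{1+1/\theta}r}\Big)\right]^r.\tag{5.2}$$
The sum of these bounds over $r>J$ vanishes in the stated limit.

It remains to treat the levels above $r_1=\lfloor k/\log k\rfloor$ when $\log q<(\log k)^2/k$ and $(\log k)^{-3}\le\theta<k\log k$. Note that $J<r_1$ and $\beta^\ell=O(k^{-1/2})$.

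If $\theta\ge k^{1-c_0/2}$, then Theorem 3.3 and Lemma 5.1(a) bound level $r>r_1$ by $[Ck^{-c_0/4}(\log k)^2]^r$. This suffices.

Otherwise put $\epsilon=c_0/4$, and choose $\ell_1<\ell$ with $\beta^{\ell_1}\asymp k^{-\epsilon}$. We have $2^N\le2\sum_{s\le k/2}u_s$ and $(1-b)k\le\theta(\log k)^2$. So Lemma 5.2 gives $\mathbb E\,2^{N(X_{\ell_1})}\le\exp O(k^{1-\epsilon})$. Hence $N(X_{\ell_1})=O(k^{1-\epsilon})$ outside a bad event of probability at most $\exp(-k^{1-\epsilon})$. Outside this event, (2.11) and $z_\rho\le k^{N(\rho)}$ give
$$1/\pi(X_{\ell_1})\le e^{\theta(1+\log k)}(k^2/\theta)^{N(X_{\ell_1})}=e^{o(k)}.$$

Write $\varphi=\varphi'+\varphi''$, where $\varphi''$ is the contribution of the bad event. Since $\beta^{\ell-\ell_1}\le k^{-1/3}$,
$$\|\varphi'-\Pi_{r_1}\varphi'\|_2\le\beta^{c_0r_1(\ell-\ell_1)}e^{o(k)}\to0 .$$
Also $\|\varphi''\|_1\to0$. After $\ell-\ell_1$ steps from any state, the bound (5.2) holds for $r\le r_1$ with $C$ replaced by $Ck^\epsilon$. These bounds sum to at most $\exp(k^{3\epsilon})$. Therefore $\|\Pi_{r_1}\varphi''\|_2\le\exp(k^{3\epsilon}-k^{1-\epsilon})\to0$. ∎

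### 5.2 Proof of Theorem 3.2

Let $M_\infty$ be the chain on sequences $(m_j)_{j\ge1}$ whose coordinates move independently by
$$m_j\longmapsto{\rm Bin}(m_j,a^j)+{\rm Po}\big((1-b^j)/j\big).$$
The right side of Theorem 3.2 is the distance of $M_\infty$ from its stationary law $\bigotimes{\rm Po}(\eta_j/j)$ after $\ell$ steps. Coordinate $j$ contributes at most $(m_j(\rho)+\eta_j/j)a^{j\ell}$ to this distance.

Let $L=\lceil(\log k)^2\rceil$. The coordinates $j>L$ contribute $o(1)$ in total, and the whole distance is $o(1)$ at time $L$. By monotonicity it is enough to treat $\ell\le L$.

*Small parts of a refill.* We compare the counts $m_1,\dots,m_L$ of a refill of size $n$ with independent ${\rm Po}((1-b^j)/j)$ variables. Such comparisons are standard [1], but we need one that is uniform in $b$.

By (2.9), the binomial moments indexed by $S$ agree when $|S|<n$. Otherwise they differ by at most $\omega(S)/(1-b)\le L/z_S$. By inclusion–exclusion, the distance is at most
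$$L\sum_{|S|\ge n,\ S_1\le L}\frac{2^{N(S)}}{z_S}\le L\,(1+1/L)^{-n}\exp\Big(2e\sum_{j\le L}\frac1j\Big).$$
This is $O(1/k)$ when $n\ge(1-1/q_0)k/2$.

*Coupling.* Call a step good if every part larger than $L$ is removed and the refill has size at least $(1-1/q_0)k/2$. The conditioning in the definition of $M$ changes probabilities by at most $a^k$. Without it, the kept mass has mean at most $ak$ and variance at most $\sum\rho_i^2a^{\rho_i}=O(k)$. A part larger than $L$ is kept with probability at most $ka^L$. So each step is good with probability $1-O(1/k)$.

It follows that the counts $m_1,\dots,m_L$ of $M$ and $M_\infty$ can be coupled for $L$ steps with failure probability $O(L/k)$. Starting from $\pi$ and running $L$ steps shows that their stationary laws also differ by $o(1)$.

*Large parts.* Condition on the last step being good and on $m_1,\dots,m_L$. The parts larger than $L$ then form a partition $\nu$ of the remaining mass, with law proportional to $\omega(\nu)$. This law does not depend on the start or the time, and it is the same for the stationary chain. So $d_\rho(\ell)$ equals the distance between the laws of $(m_1,\dots,m_L)$, up to $O(1/k)$. ∎

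### 5.3 Proof of Theorem 3.1

It is enough to prove that every sequence of data $(q,t,\rho,\ell)$ with $k\to\infty$ has a subsequence along which the assertions hold. We may thus assume that all bounded quantities below converge.

Suppose first that $a$ stays away from $1$. Then $\theta$ is bounded, $\mu$ and $\sigma^2$ are $\theta+o(1)$, and $\beta=a(1+O(a^{k-2}))$. If $k\beta^\ell$ is bounded, the coordinates $j\ge2$ in Theorem 3.2 contribute $O(ka^{2\ell})=o(1)$. The first coordinate gives
$$\|{\rm Po}(\theta+m_1(\rho)a^\ell)-{\rm Po}(\theta)\|_{\rm TV}+o(1).$$
If $k\beta^\ell\to\infty$, the first coordinate shows that $d_{(1^k)}(\ell)\to1$; for $\ell=0$ this holds because $\mu$ is bounded. Both parts follow in this case.

From now on $a\to1$, so $\beta\to1$. It suffices to prove part 2 when
$$k\beta^\ell\asymp\bar\sigma,\qquad\text{and hence}\qquad\ell\log(1/\beta)=O(\log k).\tag{5.3}$$
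Indeed, $|m_1(\rho)-\mu|$ is largest at $(1^k)$ or $(k)$, and $\Psi$ is increasing. So part 2 gives part 1 under (5.3). Since $\beta\to1$, the ratio $k\beta^\ell/\bar\sigma$ can be made to approach any positive constant. The cases where it tends to $0$ or $\infty$ then follow from monotonicity in $\ell$ and the properties of $\Psi$ listed in Section 3.1.

Three ranges of $\theta$ remain.

#### 5.3.1 Bounded $\theta$

Let $\theta\to\theta_\infty\in[0,\infty)$ and $m_1(\rho)\beta^\ell\to x$. Then $\mu$, $\sigma^2$ and each $\eta_j$ tend to $\theta_\infty$. Also $1-\beta=(1-a)(1+O(1/k))$, so $a^\ell\sim\beta^\ell$. We claim that, for fixed $r$,
$$(m_1,\dots,m_r)(X_\ell)\ \Longrightarrow\ {\rm Po}(\theta_\infty+x)\otimes\bigotimes_{j=2}^r{\rm Po}(\theta_\infty/j).\tag{5.4}$$
By (2.12), the same limit with $x=0$ holds under $\pi$.

For $s\le r$, view $Ag_{k-s}$ as a polynomial in the $m_j$. The chain $M_\infty$ sends it to $\sum_{j\ge0}(\Theta_jA)g_{k-s+j}$. Compare this with (3.2), using the supremum norm on the functions $A$. In this norm, $M_s-{\rm Id}$, the $\Theta_j$ with $j\ge1$, and multiplication by the $R_l$ with $l\ge1$ are all $O(1-a)$. So the differences
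$$\frac{D_s}{1-a^k}-a^s=\frac{a^{k-s}(1-a^s)(bM_s-a^s)}{1-a^k},\qquad\frac{T_j}{1-a^k}-\Theta_j=-\frac{a^{k-s}}{1-a^k}\Big((1-a^s)\Theta_j+\sum_{l\ge1}R_l\Theta_{j+l}\Big)$$
are both $O\big((1-a)^2a^k/(1-a^k)\big)=O((1-a)/k)$.

For $|S|\le r$, let $\mathcal C_S$ be the product over $j$ of the monic Charlier polynomials in $m_j$ of degree $m_j(S)$ and parameter $\eta_j/j$. These satisfy $M_\infty\mathcal C_S=a^{|S|}\mathcal C_S$. The change from the binomial basis to this one is triangular, and it and its inverse are bounded. Thus $v_S(n)=\mathbb E\,\mathcal C_S(X_n)$ satisfies
$$|v_S(n+1)-a^{|S|}v_S(n)|\le C\,\frac{1-a}k\max_{|S'|\le|S|}|v_{S'}(n)|.$$

The quantity $\max_S|v_S(n)|(1+ka^n)^{-|S|}$ is bounded at $n=0$ and grows by a factor at most $1+O((1-a)/k)$ per step. By (5.3) it stays bounded for $n\le\ell$. Summing the errors gives
$$v_S(\ell)=a^{|S|\ell}\,\mathcal C_S(\rho)+O\big(\ell(1-a)/k\big).$$
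Since $\mathcal C_S(\rho)=O(k^{N(S)})$, the right side tends to $x^s$ if $S=(1^s)$ and to $0$ otherwise. These are the Charlier moments of the limit in (5.4). The method of moments proves the claim.

Now $\Pi_J\varphi$ depends only on $m_1,\dots,m_J$. So $d_\rho(\ell)$ differs by at most $\|\varphi-\Pi_J\varphi\|_1$ from the distance between the laws of $(m_1,\dots,m_J)$. If $\theta_\infty>0$, the $J$ of Lemma 5.3 is bounded for each $J_0$, and (5.4) gives
$$d_\rho(\ell)\to\|{\rm Po}(\theta_\infty+x)-{\rm Po}(\theta_\infty)\|_{\rm TV}.$$

Suppose $\theta_\infty=0$. If (5.1) holds, take $J=\min(\lceil J_0(1+1/\theta)\rceil,\lfloor k/2\rfloor)$. Otherwise take $J=\lfloor k/2\rfloor$. The counts $m_1,\dots,m_{\lfloor k/2\rfloor}$ determine a partition of $k$, so in either case it is again enough to compare the laws of $(m_1,\dots,m_J)$.

In either case $\Xi_J\to1$, because $1-b=\theta(1-a)$ and $a\to1$. By Lemma 5.2, the chance of a part with size in $[I,J]$ is at most $\sum_{i\ge I}\alpha_i+o(1)$. By (5.4), the chance of a part with size in $[2,I]$ tends to $0$ for fixed $I$. Both statements hold for $X_\ell$ and under $\pi$. Letting $I\to\infty$ shows that only $m_1$ matters, so $d_\rho(\ell)\to1-e^{-x}$, as required.

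#### 5.3.2 The Gaussian range

Suppose that $\theta\to\infty$ and $K:=k/\sqrt\theta\to\infty$. By (2.13), $\sigma\to\infty$ and $K(1+\theta/k)\asymp k/\sigma$. In the next two lemmas $r$ is fixed.

Let $E$ be multiplication by $\sqrt\theta\,p_1$, and $E^*$ its adjoint. Put $\hat Q_\lambda=Q_\lambda/\|Q_\lambda\|$ and $e_s=\hat Q_{(s)}$. On the partitions of a fixed $s$, the stationary probability of $(1^s)$ is $1-O(1/\theta)$. Hence, in norm,
$$e_s=\frac{\theta^{s/2}p_1^s}{\sqrt{s!}}+O(\theta^{-1/2}),\qquad Ee_s=\sqrt{s+1}\,e_{s+1}+O(\theta^{-1/2}).\tag{5.5}$$

**Lemma 5.4.** *If $\lambda=(k-r,\gamma)$ with $\gamma\ne(r)$, then $\max_\rho|\bar f_\lambda(\rho)|=o\big((k/\sigma)^r\big)$.*

*Proof.* Scale (2.4) so that $\|A_r\|=1$. By (3.8), $\|A_s\|=O(K^{r-s})$. Put $y_s=\langle A_s,e_s\rangle$. Then $y_s=0$ for $s>\gamma_1$, and in particular $y_r=0$.

By (3.5), the second term of each $T_j$ has norm $O(\Gamma)$. Since $(1-a)\sqrt\theta\le1$, (3.6) gives $\|R_j^\perp\|=O((1-a)\sqrt\theta)$. Since $(1-a^k)/(1-ba^k)\le k/\theta$, the first term of each $T_j$ has norm $O(K\Gamma)$. For $j=1$ this first term is a scalar multiple of $E^*$.

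For $s\le\gamma_1$, pair (3.3) with the eigenvector $e_s$ of $D_s$. By (3.4) and (5.5),
$$|y_s|\le CK\,|\langle A_{s+1},Ee_s\rangle|+O(K^{r-s-1})\le CK|y_{s+1}|+o(K^{r-s}).$$
Downward induction gives $y_s=o(K^{r-s})$.

Now evaluate $A_sg_{k-s}$ by (2.1). By (5.5), the copies of $(1^s)$ contribute $O(K^s)\big(|y_s|+o(\|A_s\|)\big)=o(K^r)$. Any other $S$ has at most $s-1$ parts, and its copies contribute $O(K^{s-1}\|A_s\|)=o(K^r)$. Lemma 3.5 finishes the proof. ∎

Put $f_r=\bar f_{(k-r,r)}$ and $Z=f_1=(m_1-\mu)/\sigma$.

**Lemma 5.5.** *The pointwise product $Zf_r$ equals $\sqrt{r+1}\,f_{r+1}+\sqrt r\,f_{r-1}$ plus an element of $V_{r+1}$ with $L^2$ norm $o(1)$.*

*Proof.* Pointwise multiplication by $m_1$ is the operator $EE^*$. By the Pieri rule $E=E_0+E_1$, where $E_0$ adds a box to the first row and $E_1$ adds a box to a lower row.

Let $\gamma$ be fixed and $n=k+O(1)$. By the Pieri rule, (2.2) and (2.10), $E_0\hat Q_{(n,\gamma)}$ is $\hat Q_{(n+1,\gamma)}$ times the square root of
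$$\theta\,W(n,\gamma)/W(n+1,\gamma)=\mu(1+O(1/k))=\mu+O(1).$$
Multiply (2.4) by $\sqrt\theta\,p_1$ and compare top levels. If $\gamma^+$ is $\gamma$ with one box added, this gives
$$\langle E_1\hat Q_{(n,\gamma)},\hat Q_{(n,\gamma^+)}\rangle=\langle E\hat Q_\gamma,\hat Q_{\gamma^+}\rangle\,\sqrt{W(n,\gamma^+)/W(n,\gamma)}.$$
The first factor has absolute value at most $\sqrt{|\gamma|+1}$. By (2.2), the ratio under the root is $O(1)$. When the new box is in the first row of $\gamma$, (2.13) shows that the ratio is $(1+O(1/k))\sigma^2/\mu$.

These formulas give $E_0E_0^*f_r=(\mu+O(1))f_r$ and $\|E_1E_1^*f_r\|_2=O(1)$. With (5.5) and $\mu\le2\theta$, they also give
$$E_1E_0^*f_r=(1+o(1))\,\sigma\sqrt{r+1}\,f_{r+1}+O(1)\quad\text{in }L^2(\pi).$$
Finally $E_0E_1^*f_r$ is a multiple of $f_{r-1}$, and by adjointness the multiple is $(1+o(1))\sigma\sqrt r$. Add the four terms, subtract $\mu f_r$, and divide by $\sigma$. ∎

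Let $H_r$ be the monic Hermite polynomials. Under $\pi$ the variable $Z$ is tight, so Lemma 5.5 and induction give $f_r-H_r(Z)/\sqrt{r!}\to0$ in probability. For $r\ge1$, $f_r$ has mean $0$ and variance $1$. By uniform integrability, any limit $Z_\infty$ of $Z$ in law has $\mathbb EH_r(Z_\infty)=0$ for all $r\ge1$. So $Z_\infty$ is standard normal.

By Theorem 3.3, the error in Lemma 5.5 is $o((k/\sigma)^{r+1})$ at every partition. Induction then gives
$$f_r(\rho)=Z(\rho)^r/\sqrt{r!}+o\big((k/\sigma)^r\big).$$

Let $Z(\rho)\beta^\ell\to\xi$. By Lemma 5.1(a) and (5.3), $\beta_r^\ell\sim\beta^{r\ell}$, and $\beta_\lambda\le\beta_r$ at level $r$. With Lemma 5.4, for fixed $J$,
$$\Pi_J\varphi=\sum_{r\le J}\frac{\xi^r}{\sqrt{r!}}\,f_r+o(1)\quad\text{in }L^2(\pi).$$
This is bounded in $L^2$ and converges in law to $\sum_{r\le J}\xi^rH_r(Z_\infty)/r!$. Lemma 5.3 lets $J\to\infty$, giving
$$d_\rho(\ell)\to\tfrac12\,\mathbb E\big|e^{\xi Z_\infty-\xi^2/2}-1\big|=\|\mathcal N(\xi,1)-\mathcal N(0,1)\|_{\rm TV}=\lim\Psi(|\xi|\sigma).$$

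#### 5.3.3 The range $\theta\gtrsim k^2$

Put $\delta=(1-b)/k$ and $\chi=(1+b)k^2/(4\theta)$. Then $\chi$ is bounded and $k(1-a)=O(\delta)$. By (2.11), (2.13) and (5.3),
$$1-\beta=\delta(1+O(1/k)),\qquad\mu=k+O(1),\qquad\sigma^2=4\chi+o(1),\qquad\ell\delta=O(\log k).$$
Let $Y_n=k-m_1(X_n)$, and let $Y'_n$ be the total size of the parts of $X_n$ that are at least $3$. Let $Y_0\beta^\ell\to x$; this is also the limit of $|m_1(\rho)-\mu|\beta^\ell$. We show that $Y'_\ell=0$ with probability $1-o(1)$, and that the law of $m_2(X_\ell)$ is within $o(1)$ of ${\rm Po}(\chi+x/2)$.

A given nonempty set $I$ of parts is the removed set with probability
$$(1+O(1/k))\,\frac{(1-a)^{|I|-1}}k\prod_{i\in I}\rho_i.\tag{5.6}$$
In particular $\mathbb P(|I|=j)\le C(C\delta)^{j-1}/j!$.

*Concentration of $Y$.* Since $m_1-\mu$ is an eigenfunction, $\mathbb EY_n=Y_0\beta^n+O(1)$. By (2.9), the number of ones in a refill of size at least $2$ has second moment at most $2(1-b)$. With (5.6), this gives
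$$\mathbb E[(Y_{n+1}-Y_n)^2\mid X_n]=O(\delta(Y_n+1)).$$
Therefore ${\rm Var}\,Y_{n+1}\le\beta^2\,{\rm Var}\,Y_n+C\delta(k\beta^n+1)$, and so
$${\rm Var}\,Y_n=O(k\beta^n+1).\tag{5.7}$$

*Parts of size at least 3.* Suppose one such part is removed alone. By (2.9), the expected mass returned in ones and twos is $(1-b)+(1-b^2)\ge2(1-b)$.

The variable $Y'$ can increase only if $|I|\ge3$, or if $|I|=2$ and $I$ contains a part larger than $1$. The increase is at most $2|I|$. By (5.6), the expected positive increment is $O(\delta(Y_n+1)/k)$. Hence
$$\mathbb EY'_{n+1}\le\big(1-2\delta+O(\delta/k)\big)\mathbb EY_n'+C\delta(\beta^n+1/k).$$
It follows that $\mathbb EY'_n=O(k\beta^{2n}+\beta^n+1/k)$ for $n\le\ell$.

Choose $n_1<\ell$ with $\beta^{n_1}\asymp k^{-2/3}$. Then $\mathbb EY'_{n_1}\to0$, and the expected positive increments between $n_1$ and $\ell$ sum to $o(1)$. So with probability $1-o(1)$, only ones and twos occur during $[n_1,\ell]$.

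*Parts of size 2.* At such a state, (5.6) shows that $m_2$ falls by one with probability $\delta m_2$ and rises by one with probability $\delta\chi$. The errors in these probabilities, and the probability of any other move, are $O(\delta(Y_n+1)/k)$.

Couple $m_2$ from time $n_1$ with the chain $m\mapsto{\rm Bin}(m,1-\delta)+{\rm Po}(\delta\chi)$. By (5.7), the coupling fails with probability at most
$$o(1)+\frac{C\delta}k\sum_{n=n_1}^\ell\mathbb E(Y_n+1)^2=o(1).$$
At time $\ell$ the comparison chain has law ${\rm Bin}(Y_{n_1}/2,p)*{\rm Po}(\chi(1-p))$, where
$$p=(1-\delta)^{\ell-n_1}\sim\beta^{\ell-n_1}=O(k^{-1/3}).$$
By (5.7), $pY_{n_1}\to x$ in probability. This proves the assertions about $X_\ell$.

The same argument applies to a start drawn from $\pi$, with $x=0$, because $\mathbb E_\pi Y_0=O(1)$. A partition of $k$ into ones and twos is determined by $m_2$. Therefore
$$d_\rho(\ell)=\|{\rm Po}(\chi+x/2)-{\rm Po}(\chi)\|_{\rm TV}+o(1)=\Psi(x)+o(1).$$
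All three ranges are now covered, and Theorem 3.1 is proved. ∎
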